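\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\Supp}{Supp}

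\begin{document}

\title{On unavoidable polynomial configurations in fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a polynomial pattern
\[
(x,\ x+\varphi_1(y),\ \dots,\ x+\varphi_k(y)),\qquad x\in\R^n,\ y\in\R^m,
\]
occurs in all bounded closed sets whose Hausdorff content is bounded below, in a dimension close enough to $n$, if and only if the coordinates of $\varphi_1,\dots,\varphi_k$ are linearly independent. When Fourier decay is also assumed, we find a necessary and sufficient condition for all patterns of large enough rank; this contains the theorem of Henriot, \L{}aba and Pramanik. For a class of patterns which includes $(x,x+y,x+y^2,\dots,x+y^k)$, we show that large Hausdorff dimension alone suffices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper asks which polynomial configurations a subset of $\R^n$ must contain once its dimension is close to $n$. For sets of positive density there is no obstruction, by the polynomial Szemer\'edi theorem of Bergelson and Leibman~\cite{BL}. Sets of measure zero behave differently. Keleti~\cite{Keleti} built a compact subset of the line of dimension one without three-term progressions, and M\'ath\'e~\cite{Mathe} built large sets avoiding many other patterns. \L{}aba and Pramanik~\cite{LP} recovered three-term progressions by imposing conditions on a measure carried by the set, and Chan, \L{}aba and Pramanik~\cite{CLP} did the same for linear patterns in higher dimensions. Their conditions are of the following kind.

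\begin{definition}
Let $D\geq1$ and $\alpha,\beta\in(0,n)$. A $(D,\alpha)$-measure is a probability measure $\mu$ supported in $B(0,D)\subset\R^n$ such that
\[
\mu(B(x,r))\leq Dr^\alpha\qquad(x\in\R^n,\ r>0).
\]
It is a $(D,\alpha,\beta)$-measure if in addition
\[
|\wh\mu(\xi)|\leq D(n-\alpha)^{-D}(1+|\xi|)^{-\beta/2}\qquad(\xi\in\R^n).
\]
\end{definition}

By Frostman's lemma, the first condition amounts to a lower bound on the $\alpha$-dimensional Hausdorff content of the support. Our starting point is~\cite[Theorem~1.3]{HLP}.\footnote{The proof in~\cite{HLP} first rescales $E$ into a fixed cube, which changes the constants. The condition $\Supp\mu\subset B(0,D)$ makes this dependence explicit.}

\begin{theorem}[Henriot, \L{}aba and Pramanik]
\label{thm:HLP}
Let $n,m,k\geq2$ with $(k-1)n<m<kn$. Let $A_0=0,A_1,\dots,A_k$ be real $n\times m$ matrices such that any $k$ of the maps $(x,y)\mapsto x+A_jy$ are jointly surjective. Let $Q$ be a real polynomial on $\R^m$ with $Q(0)=0$ and invertible Hessian at $0$. Given $D$ and $\beta$, there is $\eps>0$ with the following property. If a compact set $E$ carries a $(D,\alpha,\beta)$-measure with $\alpha>n-\eps$, then
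\begin{equation}
\label{eq:HLP}
(x,\ x+A_1y,\ \dots,\ x+A_{k-1}y,\ x+A_ky+Q(y)e_n)\in E^{k+1}
\end{equation}
for some $(x,y)$ outside any prescribed finite union of proper subspaces.
\end{theorem}

Only one coordinate of one point is non-linear here, and the range of $m$ is narrow. It is noted in~\cite{HLP} that the non-degeneracy assumptions might not be optimal, and that Fourier decay might be dispensable in special cases. We address both points for general polynomial patterns.

\begin{definition}
\label{def:pattern}
Let $n,m,k\geq1$. A pattern is a list of distinct polynomial maps $\varphi_0=0,\varphi_1,\dots,\varphi_k:\R^m\to\R^n$ vanishing at $0$. We write $\pi_j(x,y)=x+\varphi_j(y)$ and
\[
X(E)=\{z\in\R^{n+m}:\pi_0(z),\dots,\pi_k(z)\in E\}.
\]
A set $E$ avoids the pattern if there is no $z\in X(E)$ for which the points $\pi_j(z)$ are distinct.

A relation is a list of real polynomials $g_0,\dots,g_k$ on $\R^n$ such that $\sum_jg_j\circ\pi_j=0$. A relation whose entries are not all constant is called linear if every $g_j$ has degree at most $1$, and curved if no $g_j$ has degree exactly $1$.

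The pattern is non-degenerate at $y$ if any $\lceil k/2\rceil+1$ of the maps $\pi_j$ jointly form a submersion at $(0,y)$. It is non-degenerate if this holds for some $y$.
\end{definition}

Thus a pattern has no linear relation exactly when the $kn$ coordinates of $\varphi_1,\dots,\varphi_k$ are linearly independent. Our first theorem keeps the assumptions of Theorem~\ref{thm:HLP} on the set.

\begin{theorem}
\label{thm:Fourier}
Consider a non-degenerate pattern with no curved relation. Given $D$ and $\beta$, there are $\eps,C>0$ such that every compact set $E$ carrying a $(D,\alpha,\beta)$-measure with $\alpha>n-\eps$ satisfies
\begin{equation}
\label{eq:dim}
\dimH X(E)\geq n+m-C(n-\alpha)>n+m-1.
\end{equation}
Conversely, if a pattern has a curved relation, then there are $D$ and $\beta$ such that, for every $\alpha\in(n-1,n)$, it is avoided by the support of some $(D,\alpha,\beta)$-measure.
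\end{theorem}

A set satisfying~\eqref{eq:dim} lies in no algebraic hypersurface. In particular one may avoid any finite union of proper subspaces, and require the $k+1$ points to be distinct. We check in Section~\ref{sec:one} that Theorem~\ref{thm:Fourier} contains Theorem~\ref{thm:HLP}. It allows non-linear terms in all coordinates of all points, and the whole range $m\geq\lceil k/2\rceil n$ of the linear theory in~\cite{CLP} and~\cite[Section~9]{HLP}.

Our second theorem determines when Fourier decay can be dropped. It has no rank hypothesis and no restriction on $n,m,k$.

\begin{theorem}
\label{thm:NoFourier}
Consider a pattern with no linear relation. Given $D$, there are $\eps,C>0$ such that~\eqref{eq:dim} holds for every compact set $E$ carrying a $(D,\alpha)$-measure with $\alpha>n-\eps$. Conversely, if a pattern has a linear relation, then there is $D$ such that, for every $\alpha\in(n-1,n)$, it is avoided by the support of some $(D,\alpha)$-measure.
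\end{theorem}

As for linear patterns~\cite{Shmerkin}, the dependence of $\eps$ on $D$ cannot be removed in general: we show in Section~\ref{sec:dim} that sets of dimension arbitrarily close to $1$ avoid $(x,x+y,x+2y+y^2)$. It can be removed when the points separate at different rates as $y\to0$.

\begin{theorem}
\label{thm:Dimension}
Let $m=1$, and let $s_{j,l}$ be the order of vanishing at $0$ of the $l$-th coordinate of $\varphi_j$. Suppose that these $kn$ numbers are finite and distinct, and that $s_{1,l}<\dots<s_{k,l}$ for each $l$. Then there is $\eps>0$ such that, for every compact $E\subset\R^n$ with $\dimH E>n-\eps$, the set $X(E)$ contains points $(x,y)$ with $y>0$ arbitrarily small.
\end{theorem}

Let us illustrate these statements. By Theorem~\ref{thm:Dimension}, every compact subset of $\R$ of dimension greater than $1-\eps_k$ contains
\[
x,\ x+y,\ x+y^2,\ \dots,\ x+y^k\qquad\text{for some }0<y<1.
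\]
The first explicit example in~\cite{HLP} is the planar pattern
\[
\big(x,\ x+(y_1,y_2),\ x+(y_3,y_1+|y|^2)\big),\qquad y_1y_2y_3\neq0.
\]
On the curve $y=(-t^2,t,t^3)$ its shifts are $(-t^2,t)$ and $(t^3,t^4+t^6)$, so it too is forced by Hausdorff dimension alone. The pattern $(x,x+y,x+2y+|y|^2e_2)$, with $n=m=2$, lies outside the range of Theorem~\ref{thm:HLP}. It has a linear relation but no curved one, so it is forced with Fourier decay and not without. If $|y|^2$ is replaced by $y_1^2$, the multiples of $x_1^2-2x_2$ by $1,-2,1$ form a curved relation, and Fourier decay no longer suffices. The same is true of four-term arithmetic progressions.

Several results have appeared since~\cite{HLP}. Three-term polynomial progressions on the line were studied by Fraser, Guo and Pramanik~\cite{FGP} and by Krause~\cite{Krause}. Hong~\cite{Hong} treated periodic subsets of $\R$ and polynomials of distinct degrees. The closest precedent for Theorem~\ref{thm:NoFourier} is due to Krause and de Orellana~\cite{KdO}. It assumes $n=m=1$ and distinct orders of vanishing, and is unconditional for monomials and for $k\leq3$. The case $k=1$ of Theorem~\ref{thm:Dimension} is due to Kuca, Orponen and Sahlsten~\cite{KOS} for the parabola, and to Bruce and Pramanik~\cite{BP} in general. For three points on the line, Zhu~\cite{Zhu} and Choudhary, Liang and Shen~\cite{CLS} assume only large dimension, but find a rescaled pattern, such as $(x,x+y,x+\lambda y^2)$ with $\lambda$ depending on the set. In Theorem~\ref{thm:Dimension} the pattern is fixed in advance.

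Theorems~\ref{thm:NoFourier} and~\ref{thm:Dimension} rest on a Sobolev smoothing inequality for linearly independent polynomial curves, uniform in their coefficients (Proposition~\ref{prop:smoothing}). For scalar polynomials of distinct degrees such inequalities are proved in~\cite{KMPW,KMPWW}; see also~\cite{BK,CDR}. The finite field counterpart of our inequality was recently obtained by He and Shao~\cite{HS}, extending work of Peluse~\cite{Peluse} and Kuca~\cite{Kuca}. The sources of our methods are described in Section~\ref{sec:scheme}.

Some questions remain open. We do not decide whether Fourier decay forces the degenerate patterns that have a linear relation but no curved one, such as $(x,x+y,x+y^2,x+y+y^2)$. The condition of Theorem~\ref{thm:Dimension} is not claimed to be necessary, and we obtain no reasonable value of $\eps$ in any of the three theorems.

\section{Notation}
\label{sec:notation}

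We put $e(t)=e^{2\pi it}$ and $[k]=\{1,\dots,k\}$, and write $|A|$ for the Lebesgue measure of $A$. All functions are Borel, and $f$ is $1$-bounded if $|f|\leq1$ everywhere. When a parameter $\delta\in(0,\frac12]$ is present, a number is called \emph{large} if its modulus is at least $\delta^{O(1)}$, and a set is called large if its measure is.

We write $\|f\|_{H^{-1}}=\|(1+|\xi|)^{-1}\wh f\|_2$ on $\R^n$, and $\|f\|_{H_i^{-1}}=\|(1+|\xi_i|)^{-1}\wh f\|_2$ on $(\R^n)^k$. Fix an even smooth probability density $\phi$ supported in the unit ball of $\R^n$, and let $\phi_\lambda=\lambda^n\phi(\lambda\,\cdot)$ and $\mu_\lambda=\mu*\phi_\lambda$. If $\mu$ is supported in a fixed ball and $\mu(B(x,r))\lesssim r^{n-\kappa}$, then for $\lambda\geq1$
\begin{equation}
\label{eq:moll}
\|\mu_\lambda\|_\infty+\lambda^{-1}\|\nabla\mu_\lambda\|_\infty+\lambda\|\mu_{2\lambda}-\mu_\lambda\|_{H^{-1}}\lesssim\lambda^\kappa.
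\end{equation}
For the last term, write $\phi_2-\phi$ as the divergence of a smooth compactly supported field.

For a real polynomial $P$ of degree at most $d$, let $\|P\|$ be the Euclidean norm of its non-constant coefficients. We use two standard estimates~\cite[Section~2]{SW}. If $B$ is a ball or a cube, $a$ is smooth and compactly supported, and $I\subset[0,1]$ is an interval, then
\begin{gather}
\label{eq:sublevel}
\big|\{z\in B:|P(z)|<t\sup\nolimits_B|P|\}\big|\lesssim_{d,B}t^{1/d},\\
\label{eq:vdC}
\Big|\int a\,e(P)\Big|\lesssim_{a,d}\|P\|^{-1/d},\qquad\Big|\int_Ie(P)\Big|\lesssim_d\|P\|^{-1/d}.
\end{gather}

\section{Broad scheme}
\label{sec:scheme}

Here we state the main steps and deduce Theorems~\ref{thm:Fourier} and~\ref{thm:NoFourier} from them. Given a pattern and a weight $F$ on $\R^{n+m}$, let
\[
\Lambda(f_0,\dots,f_k;F)=\int_{\R^{n+m}}F(z)\prod_{j=0}^kf_j(\pi_j(z))\dd z,
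\]
and abbreviate $\Lambda(f,\dots,f;F)$ to $\Lambda(f;F)$. Outside Proposition~\ref{prop:smoothing} and its proof, constants may depend on the pattern and on $D$ and $\beta$.

The first analytic input is proved in Sections~\ref{sec:box} and~\ref{sec:smoothing}.

\begin{proposition}
\label{prop:smoothing}
For $n,k,d\geq1$ there is $\sigma\in(0,1)$ with the following property. Let $\varphi_1,\dots,\varphi_k:\R\to\R^n$ be polynomial maps of degree at most $d$, vanishing at $0$, such that
\begin{equation}
\label{eq:indep}
M^{-1}|\xi|\leq\|\xi_1\cdot\varphi_1+\dots+\xi_k\cdot\varphi_k\|\leq M|\xi|\qquad(\xi\in(\R^n)^k).
\end{equation}
Let $f_1,\dots,f_k$ be $1$-bounded functions supported in $[-M,M]^{kn}$. Then for every interval $I\subset[0,1]$ and every $i\in[k]$,
\[
\int_{(\R^n)^k}\Big|\int_I\prod_{j=1}^kf_j(x_1,\dots,x_j+\varphi_j(y),\dots,x_k)\dd y\Big|\dd x\lesssim_{n,k,d,M}\|f_i\|_{H_i^{-1}}^\sigma.
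\]
\end{proposition}

As in~\cite{Kuca,HS}, the proof combines the PET induction of Bergelson~\cite{Bergelson}, the seminorm smoothing of Frantzikinakis and Kuca~\cite{FK}, and the degree lowering of Peluse~\cite{Peluse} and Peluse and Prendiville~\cite{PP}. Over $\R$ there is a further difficulty: a leading coefficient may be tiny without being zero, and this does happen in the proof of Theorem~\ref{thm:Dimension}. We therefore treat the coefficients as formal symbols, and induct on the formal directions along which the functions are Lipschitz.

The second input is proved in Section~\ref{sec:Fourier}. For a non-degenerate pattern, let $\Omega$ be the set of $y$ at which it is non-degenerate. This set is open, and its complement is a proper algebraic set.

\begin{proposition}
\label{prop:control}
Consider a non-degenerate pattern, a compact set $Z\subset\R^n\times\Omega$, and indices $i\in J\subset\{0,\dots,k\}$. Suppose that $g_i$ is affine in every relation with $g_j=0$ for $j\notin J$. Then for every $\kappa>0$ there is $c>0$ such that the following holds for all sufficiently large $\lambda$. If the $f_j$ are $1$-bounded, $\lambda$-Lipschitz and compactly supported, if $\|\wh f_i\|_\infty\leq\lambda^{-\kappa}$, and if $F$ is $1$-bounded, $\lambda^c$-Lipschitz and supported in $Z$, then
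\[
\Big|\int F\prod_{j\in J}f_j\circ\pi_j\Big|\leq\lambda^{-c}.
\]
\end{proposition}

Its proof linearizes the pattern at a small scale and studies a sublevel set problem for the local frequencies, a strategy due to Christ~\cite{Christ}; see also~\cite{CDR}.

We pass from functions to measures by the transference method of~\cite{LP,CLP,HLP}. The main term is estimated in Section~\ref{sec:abs}, and the error terms in Section~\ref{sec:transf}.

\begin{proposition}
\label{prop:abs}
For any pattern, if $0\leq f\leq M$ is supported in $B(0,M)$ and $\int f=1$, then $\Lambda(f;1_{\R^n\times[0,1]^m})\gtrsim_M1$.
\end{proposition}

\begin{proposition}
\label{prop:transf}
Suppose that one of the following holds.
\begin{enumerate}
\item The pattern has no linear relation, and $\mu$ is a $(D,\alpha)$-measure. In this case we put $\Omega=\R^m$.
\item The pattern is non-degenerate and has no curved relation, and $\mu$ is a $(D,\alpha,\beta)$-measure.
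\end{enumerate}
For every compact $Y\subset\Omega$ there are $\eta,\eps>0$, independent of $\mu$ and $\alpha$, such that
\[
|\Lambda(\mu_{2\lambda};F)-\Lambda(\mu_\lambda;F)|\leq\lambda^{-\eta}
\]
whenever $\alpha>n-\eps$, $\lambda\geq e^{1/(n-\alpha)}$, and $F$ is $1$-bounded, $\lambda^\eta$-Lipschitz and supported in $\R^n\times Y$.
\end{proposition}

Finally, in Section~\ref{sec:avoid} we adapt the constructions of Keleti~\cite{Keleti} and M\'ath\'e~\cite{Mathe}.

\begin{proposition}
\label{prop:avoid}
If a pattern has a linear or curved relation $g$, then there is $D$ such that, for every $\alpha\in(n-1,n)$, the pattern is avoided by the support of a $(D,\alpha)$-measure. If $g$ is curved, one can take a $(D,\alpha,\beta)$-measure, for any $\beta<2/\max_j\deg g_j$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:Fourier} and~\ref{thm:NoFourier}]
The converse statements follow from Proposition~\ref{prop:avoid}. For the direct ones, let $\lambda_0=e^{1/(n-\alpha)}$, so that $\mu_{\lambda_0}\lesssim1$ by~\eqref{eq:moll}. Since $\Omega$ is open and has full measure, Proposition~\ref{prop:abs} provides $c>0$ and a smooth $\psi:\R^m\to[0,1]$ with compact support $Y\subset\Omega$, both independent of $\mu$ and $\alpha$, such that $\Lambda(\mu_{\lambda_0};\psi(y))\geq c$.

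By Proposition~\ref{prop:transf}, the measures $\psi(y)\prod_j\mu_\lambda(\pi_j(z))\dd z$ converge weakly along $\lambda=2^l\lambda_0$ to a measure $\nu$. It is supported on $X(E)$, and its mass is at least $c-O(\lambda_0^{-\eta})$, which is positive if $\eps$ is small. Given a small $r>0$, choose $\lambda\asymp r^{-(n+m)/\eta}$ in this sequence. Testing against a bump function adapted to $B(z,r)$, we get
\[
\nu(B(z,r))\lesssim r^{n+m}\lambda^{(k+1)(n-\alpha)}+\lambda^{-\eta}\lesssim r^{n+m-C(n-\alpha)}
\]
with $C=(k+1)(n+m)/\eta$. The mass distribution principle gives~\eqref{eq:dim} once $\eps<1/C$.
\end{proof}

\section{Counting operators and box norms}
\label{sec:box}

In this section and the next, $0<\delta\leq\frac12$, and the $\varphi_j$ are as in Proposition~\ref{prop:smoothing} with $M=1/\delta$. We write $V=(\R^n)^k=V_1\oplus\dots\oplus V_k$, regard $\varphi_j$ as taking values in $V_j$, and work on the torus $\X=V/\Z^{kn}$.

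Let $h=(h_1,\dots,h_s)$ have independent random entries, and let $h^0,h^1$ be independent copies of $h$. For $\omega\in\{0,1\}^s$ put $h^\omega=(h_1^{\omega_1},\dots,h_s^{\omega_s})$. With $\calC$ denoting conjugation, let
\[
\|\Psi\|_\square^{2^s}=\int_\X\E_{h^0,h^1}\prod_\omega\calC^{|\omega|}\Psi(x,h^\omega)\dd x.
\]
A function $b(x,h)$ is \emph{of lower order} if it is a product of $1$-bounded functions, each independent of some $h_l$. For such $b$, the Gowers--Cauchy--Schwarz inequality reads
\begin{equation}
\label{eq:GCS}
\Big|\int_\X\E_h\Psi(x,h)b(x,h)\dd x\Big|\leq\|\Psi\|_\square.
\end{equation}

A \emph{direction} is a symmetric probability measure $H$ on $\X$, and $A_Hf=f*H$. For $v\in V$, let $[v]$ be the law of $tv$ with $t$ a standard normal variable. Let $[\rho V_j]$ be the law of $\rho v$ with $v$ a standard normal vector in $V_j$. If $f$ is $1$-bounded, then $t\mapsto A_{[\rho v]}f(x+tv)$ is $\rho^{-1}$-Lipschitz, and $A_{[\rho V_j]}f$ is $\rho^{-1}$-Lipschitz along $V_j$.

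For a list of directions $\mathbf H=(H_1,\dots,H_s)$ we put $\|f\|_{\mathbf H}=\|f(x+h_1+\dots+h_s)\|_\square$, where $h_l$ has law $H_l$. This is symmetric in the $H_l$. Writing $\Delta_hf(x)=\prod_\omega\calC^{|\omega|}f(x+\omega\cdot h)$ and $\mathbf H'=(H_l*H_l)_l$, we have
\begin{equation}
\label{eq:boxind}
\|f\|_{\mathbf H,G}^{2^{s+1}}=\E_{h\sim\mathbf H'}\|A_G\Delta_hf\|_2^2.
\end{equation}
In particular, replacing a direction $G$ by $G*G$ does not increase a box norm.

\begin{definition}[Twisted form]
For $J\subset[k]$, an interval $I\subset[0,1]$, $1$-bounded functions $f_0$ and $(f_j)_{j\in J}$, and maps $\theta_j:\X\to V_j$ for $j\in[k]\setminus J$, let
\[
\Lambda_J=\int_\X\int_If_0(x)\,e\Big(\sum_{j\notin J}\theta_j(x)\cdot\varphi_j(y)\Big)\prod_{j\in J}f_j(x+\varphi_j(y))\dd y\dd x.
\]
\end{definition}

To keep track of Lipschitz directions, let $(a_{j,l})$ be the standard basis of $\R^{kd}$, let $\gamma_j(y)=\sum_{l=1}^dy^la_{j,l}$, and let $\iota:\R^{kd}\to V$ be the linear map with $\iota\gamma_j=\varphi_j$.

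\begin{definition}[Types]
A type consists of a set $J\subset[k]$, a field of rational functions $\K=\R(\tau_1,\dots,\tau_N)$, and finite sets $\calW_j\subset\K^{kd}$ for $j\in J$. We write $W_j$ for the $\K$-span of $\calW_j$. The form $\Lambda_J$ has this type at $\tau\in[-1,1]^N$ if
\[
|f_j(x+t\,\iota w(\tau))-f_j(x)|\leq|t|/\delta\qquad(j\in J,\ w\in\calW_j,\ x\in\X,\ t\in\R).
\]
An assertion holds for generic $\tau$ if there is a non-zero polynomial $\Theta$, depending only on the type and on $n,k,d$, such that it holds whenever $|\Theta(\tau)|\geq\delta$.
\end{definition}

Any finitely many given elements of $\K$ are defined and of size at most $\delta^{-O(1)}$ at generic $\tau$. Every form has the \emph{trivial} type, in which $N=0$ and the $\calW_j$ are empty. Constants may depend on $n,k,d$ and the type, but not on the $\varphi_j$. All hypotheses persist when $\delta$ is decreased, and we often apply a statement with $\delta^{O(1)}$ in place of $\delta$.

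\begin{proposition}
\label{prop:PET}
For every type with $J\neq\varnothing$ there is $i\in J$ for which one of the following holds.
\begin{enumerate}
\item All coefficients of $\gamma_i$, or of $\gamma_i-\gamma_j$ for some $j\in J\setminus\{i\}$, lie in $W_i$.
\item There are further indeterminates $\tau'=(\tau'_1,\dots,\tau'_{N'})$ and vectors $c_1,\dots,c_s\in\K(\tau')^{kd}$ outside the span of $\calW_i$, with $s\geq2$, such that for generic $\tau$ the following holds. If $\Lambda_J$ has the given type at $\tau$ and $|\Lambda_J|\geq\delta$, then for some $\rho=\delta^{O(1)}$
\[
\int_{[-1,1]^{N'}}\|f_i\|_{[\rho\iota c_1(\tau,\tau')],\dots,[\rho\iota c_s(\tau,\tau')]}\dd\tau'\geq\rho.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be minimal for inclusion among the $W_j$, and let $J_1=\{j:W_j=W\}$. For $j\in J\setminus J_1$ choose $w_j\in\calW_j\setminus W$. Let $\Pi$ be a projection of $\K^{kd}$ with kernel $W$, and choose $i\in J_1$ for which $\Pi\gamma_i$ has the highest degree. Assume that (1) fails. Then $\Pi\gamma_i$ and the $\Pi\gamma_i-\Pi\gamma_j$, $j\in J_1\setminus\{i\}$, are non-constant.

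For $j\in J_1$, the coefficients of $\gamma_j-\Pi\gamma_j$ are $\K$-linear combinations of $\calW_j$. Cut $I$ into intervals of length $\delta^{O(1)}$, so short that freezing $\gamma_j-\Pi\gamma_j$ on each of them changes $\Lambda_J$ by at most $\delta/2$. By pigeonholing, we obtain a large quantity of the form
\[
S=\int_\X\Big|\int_{I'}e(P_x(y))\prod_{j\in J\setminus J_1}B_j(x,y)\prod_{q\in\calQ}F_q(x+\iota q(y))\dd y\Big|\dd x.
\]
Here $I'\subset[0,1]$ is an interval, $P_x$ is a real polynomial of degree at most $d$, and all functions are $1$-bounded. The function $B_j$ is $\delta^{-O(1)}$-Lipschitz in $x$ along $\iota w_j$. The list $\calQ$ depends only on the type, and consists of non-constant polynomials with coefficients in the range of $\Pi$; constant ones contribute a factor independent of $y$ and are discarded. One member $p$ is \emph{distinguished}: it has maximal degree, it differs from every other member by a non-constant polynomial, and $F_p$ is a translate of $f_i$.

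Suppose that $\deg p\geq2$. Let $q_0=0$, or let $q_0\in\calQ$ if $P_x$ is constant in $y$. Cauchy--Schwarz and the substitution $x\mapsto x-\iota q_0(y)$ give $S^2\leq\int_{-1}^1S'(t)\dd t$, where $S'(t)$ has the same form, with phase $P_x(y+t)-P_x(y)$ and with the list of the non-constant polynomials among
\[
q(y+t)-q_0(y),\quad q(y)-q_0(y)\qquad(q\in\calQ).
\]
We adjoin $t$ to the field as a new indeterminate. The polynomial $p(y+t)-q(y)$ is non-constant in $y$ for every $q\in\calQ$: for $q=p$ because $\deg p\geq2$, and otherwise because it is so at $t=0$. Hence $p(y+t)-q_0(y)$ is distinguished in the new list, provided that it is non-constant and of maximal degree.

We first take $q_0=0$ for $d$ steps, which removes the phase. From then on we take $q_0$ of least degree and, if possible, with a leading term different from that of $p$. Then $p(y+t)-q_0(y)$ has degree $\deg p$, unless all members of $\calQ$ have the same leading term. In that case it has degree exactly $\deg p-1$, which is again maximal. Each such step lowers the number of distinct leading coefficients in degree $\deg q_0$, and preserves this number in higher degrees. By lexicographic induction we reach $\deg p=1$ after finitely many steps. If $\tau'$ lists the new indeterminates, the final quantity $S(\tau')$ has a large integral over $[-1,1]^{N'}$. If $\deg p=1$ at the outset we make no step, and the phase remains.

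Now each $q\in\calQ$ is affine, with slope $b_q$, say. Remove the absolute value in $S(\tau')$ by inserting a $1$-bounded function of $x$, substitute
\[
y\mapsto y+\rho\sum_{l=0}^dt_l+\rho\sum_{q\neq p}t_q,\qquad
x\mapsto x-\rho\sum_{q\neq p}t_q\,\iota b_q+\rho\sum_{j\in J\setminus J_1}t'_j\,\iota w_j,
\]
and average over independent standard normal variables $t_l,t_q,t'_j$. At a cost of $\rho\delta^{-O(1)}$ we may restore the interval $I'$ and suppress the dependence of $B_j$ on $t'_j$. For $q\neq p$, the factor $F_q$ does not depend on $t_q$. The phase is a polynomial of degree at most $d$ in $t_0,\dots,t_d$, so each of its monomials omits one of these variables. Thus all factors except $F_p$ are of lower order, and~\eqref{eq:GCS} gives
\[
S(\tau')\leq\|f_i\|_{[\rho\iota c_1],\dots,[\rho\iota c_s]}+\rho\delta^{-O(1)}.
\]
The $c_l$ are $b_p$ (taken $d+1$ times), the $b_p-b_q$, and the $w_j$. Vectors of the first two kinds are non-zero and lie in the range of $\Pi$, so no $c_l$ lies in the span of $\calW_i$. Taking $\rho$ to be a high power of $\delta$ gives (2).
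\end{proof}

For $i\in J$, the \emph{dual function} $f_i^*$ is defined by writing $\Lambda_J=\int f_if_i^*$. Explicitly, $f_i^*=\int_I\Psi_y\dd y$, where $\Psi_y(x)$ is the product of all factors of the integrand other than $f_i$, evaluated at $(x-\varphi_i(y),y)$. The next statement is a form of the dual--difference interchange of~\cite{PP}.

\begin{proposition}
\label{prop:interchange}
Let $F=f_i^**\nu$, where $\nu$ is a real measure of total variation at most $1$. Let $s\geq0$, let $\mathbf H$ be a list of $s$ directions, and let $u_h$ be $1$-bounded functions such that $\E_{h\sim\mathbf H}\int\Delta_hF\cdot u_h$ is large. Then for a large set of $(h^0,h^1)$ there is a large form $\Lambda_J$ whose $i$-th function is
\[
\wt u=\prod_\omega\calC^{|\omega|}u_{h^\omega},
\]
and whose $j$-th function, for $j\neq i$, is a product of $2^s$ translates of $f_j$ and $\overline{f_j}$.
\end{proposition}

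\begin{proof}
For $s=0$, expand $F$ and use the triangle inequality. For $s\geq1$, the function $\Delta_hF(x)$ is $\calC^sF(x+h_1+\dots+h_s)$ times a function of lower order. Expand this one copy of $F$. By~\eqref{eq:GCS} and H\"older's inequality,
\[
\int\!\!\int_I\big\|\calC^s\Psi_y(x-v+h_1+\dots+h_s)\,u_h(x)\big\|_\square^{2^s}\dd y\dd|\nu|(v)
\]
is large. Expand the box norm. For fixed $h^0,h^1,v$, the integral in $x$ and $y$ is a form of the stated kind, whose twists are signed sums of translates of the $\theta_j$. It has modulus at most $1$, so the claim follows by averaging.
\end{proof}

\section{The smoothing inequality}
\label{sec:smoothing}

Proposition~\ref{prop:smoothing} is a consequence of the following inverse theorem.

\begin{proposition}
\label{prop:inverse}
For every type there is $C$ such that, for generic $\tau$, the following holds with $\rho=\delta^C$. If $\Lambda_J$ has this type at $\tau$ and $|\Lambda_J|\geq\delta$, then
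\begin{enumerate}
\item[(a)] $\|A_{[\rho V_j]}f_j\|_2\geq\rho$ for every $j\in J$;
\item[(b)] the set where $f_0\neq0$ and $|\theta_j|\leq1/\rho$ for all $j\notin J$ has measure at least $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $J=\varnothing$ this follows from~\eqref{eq:vdC} and~\eqref{eq:indep}. We argue by induction on $|J|$ and, for fixed $J$, by downward induction on $\sum_j\dim W_j$. Let $i$ be given by Proposition~\ref{prop:PET}. It suffices to show that for some $\rho=\delta^{O(1)}$,
\begin{equation}
\label{eq:goal}
\Big|\int(f_i-A_{[\rho V_i]}f_i)f_i^*\Big|\leq\delta/2.
\end{equation}
Indeed, the form then remains large when $f_i$ is replaced by $A_{[\rho V_i]}f_i$, which gives (a) for $i$. The new function is $\rho^{-1}$-Lipschitz along $V_i$. After passing to a short subinterval of $I$, we may therefore freeze $\varphi_i(y)$ and absorb this function into $f_0$. We obtain a large form $\Lambda_{J\setminus\{i\}}$ with $\theta_i=0$, and the remaining assertions follow by induction on $|J|$.

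In case (1) of Proposition~\ref{prop:PET}, the function $f_i$ is $\delta^{-O(1)}$-Lipschitz along each coefficient of $\varphi_i$, or of $\varphi_i-\varphi_j$. By~\eqref{eq:indep} and duality, every unit vector of $V_i$ is a linear combination of these coefficients with weights $O(1/\delta)$. This gives~\eqref{eq:goal}. Note that case (1) necessarily holds when $\sum_j\dim W_j$ is maximal.

Suppose that we are in case (2) and that~\eqref{eq:goal} fails for some $\rho>0$. We show that $\rho$ is large. All implicit exponents below are independent of $\rho$.

\smallskip
\textit{Step 1: a filtered dual function.}
Let $A$ be the composition of the operators $A_{[\rho_0\iota w(\tau)]}$, $w\in\calW_i$, where $\rho_0=\delta^{O(1)}$ is so small that $\|f_i-Af_i\|_\infty\leq\delta/8$. Put
\[
L=\tfrac12A(1-A_{[\rho V_i]}),\qquad F=L^2f_i^*.
\]
The operator $L$ is convolution with a real symmetric measure of total variation at most $1$. The failure of~\eqref{eq:goal} gives $\|Lf_i^*\|_2\geq\delta/8$, so $\int\overline Ff_i^*=\|Lf_i^*\|_2^2$ is large. Thanks to the factor $A$, the form with $\overline F$ in place of $f_i$ still has the given type, with $\delta^{O(1)}$ in place of $\delta$. We apply Proposition~\ref{prop:PET} to it.

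For each $l$, adjoining $c_l$ to $\calW_i$ produces a type over $\K(\tau')$ to which the induction hypothesis applies. Let $\Theta'(\tau,\tau')$ be the product of the polynomials that define genericity for these $s$ types. For generic $\tau$, some coefficient of $\Theta'(\tau,\cdot)$ is large. By~\eqref{eq:sublevel} we can therefore fix $\tau'$ such that both $\Theta'(\tau,\tau')$ and
\begin{equation}
\label{eq:start}
\|F\|_{[\rho_1\iota c_1],\dots,[\rho_1\iota c_s]}
\end{equation}
are large, where $\rho_1=\delta^{O(1)}$.

\smallskip
\textit{Step 2: changing the directions.}
Suppose that $\|F\|_{\mathbf H,G}$ is large, where $G=[\rho_1\iota c_l]$ and $\mathbf H$ is any list of $s-1$ directions. We claim that $\|F\|_{\mathbf H,[\rho_2V_i]}$ is large for some $\rho_2=\delta^{O(1)}$.

Let $u_h=\overline{A_G^2\Delta_hF}$. By~\eqref{eq:boxind}, $\E_{h\sim\mathbf H'}\int\Delta_hF\cdot u_h$ is large. The functions $u_h$ are $\delta^{-O(1)}$-Lipschitz along $\iota c_l$ and along $\iota w$ for $w\in\calW_i$. Hence the forms produced by Proposition~\ref{prop:interchange} have the $l$-th enlarged type. By (a) for that type,
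\[
\E_{h^0,h^1}\|A_{[\rho_2V_i]}\wt u\|_2^2=\|u_h(x+v)\|_\square^{2^s}
\]
is large, where the box norm is taken in the variables $h\sim\mathbf H'$ and $v\sim[\rho_2V_i]$. Fixing the second copy of these variables, we find a function $b$ of lower order such that $\int\E_{h,v}u_h(x+v)b(x,h,v)\dd x$ is large. Now $u_h$ is an average of translates of $\overline{\Delta_hF}$, so for some $g\in\X$ the same holds with $\overline{\Delta_hF}(x+g+v)$ in place of $u_h(x+v)$. Only one factor of this product depends on all the variables. By~\eqref{eq:GCS}, the norm $\|F\|_{\mathbf H',[\rho_2V_i]}$ is large, and it is at most $\|F\|_{\mathbf H,[\rho_2V_i]}$. This proves the claim.

We apply the claim to each direction in~\eqref{eq:start} in turn. Let $K$ be the Haar measure of the $i$-th factor of $\X$. A direction $[\rho_2V_i]$ with $\rho_2$ large is at most $\delta^{-O(1)}K$, and the expression averaged in~\eqref{eq:boxind} is non-negative. Since $s\geq2$, we can replace the directions by $K$ one at a time. Thus $\|F\|_{K^s}$ is large, where $K^s$ denotes $s$ copies of $K$.

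\smallskip
\textit{Step 3: lowering the degree.}
Suppose that $\|F\|_{K^s}$ is large for some $s\geq2$. Write $x=(x',x_i)$ and take Fourier coefficients in $x_i$. Then
\[
\|F\|_{K^s}^{2^s}=\E_{h\sim K^{s-2}}\int\sum_{\xi\in\Z^n}|\wh{\Delta_hF}(x',\xi)|^4\dd x'.
\]
By Parseval, there is a map $\xi(x',h)\in\Z^n$ such that $\wh{\Delta_hF}(x',\xi(x',h))$ is large on a large set $\Sigma$ of pairs $(x',h)$. So Proposition~\ref{prop:interchange} applies with $u_h(x)=b(x',h)e(-\xi(x',h)\cdot x_i)$, for a suitable $b$ with $|b|=1_\Sigma$. We have
\[
\wt u(x+\varphi_i(y))=\wt u(x)\,e(-\wt\xi\cdot\varphi_i(y)),\qquad\wt\xi=\sum_\omega(-1)^{|\omega|}\xi(x',h^\omega).
\]
The resulting forms are therefore forms $\Lambda_{J\setminus\{i\}}$ with $\theta_i=-\wt\xi$, in which $\wt u$ is a factor of $f_0$. By (b), there is a large set of $(x',h^0,h^1)$ on which $(x',h^0)\in\Sigma$ and $|\wt\xi|\leq\delta^{-O(1)}$.

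If $s\geq3$, we fix $h^1$ and the value of $\wt\xi$ by pigeonholing. On a large subset of $\Sigma$ we then have $\xi=\xi_1+\dots+\xi_{s-2}$, where $\xi_l(x',h)\in\Z^n$ does not depend on $h_l$. Hence
\[
\E_h\int\Big|\wh{\Delta_hF}\Big(x',\sum_l\xi_l\Big)\Big|^2\dd x'=\int_\X\E_{(h,v)\sim K^{s-1}}\Delta_{(h,v)}F(x)\prod_le(\xi_l\cdot v)\dd x
\]
is large, and by~\eqref{eq:GCS} so is $\|F\|_{K^{s-1}}$.

Repeating this, we reach $s=2$, where there is no variable $h$ and $\wt\xi=\xi(x')$. The part of $F$ with frequencies of size at most $\delta^{-O(1)}$ in $x_i$ then has large $L^2$ norm. On those frequencies the multiplier of $L$ is at most $\rho^2\delta^{-O(1)}$, while $\|f_i^*\|_2\leq1$. Therefore $\rho$ is large. Any smaller choice of $\rho$ satisfies~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
After a dilation by a constant factor, we may identify the $f_j$ with functions on $\X$ without creating new configurations. For a suitable $f_0$, the integral to be estimated is a constant multiple of $\Lambda_{[k]}$. Apply Proposition~\ref{prop:inverse} with the trivial type and with $\delta$ a small constant multiple of $|\Lambda_{[k]}|$. Since $A_{[\rho V_i]}^2f_i$ is $1$-bounded and $\rho^{-1}$-Lipschitz along $V_i$, we get
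\[
\rho^2\leq\langle f_i,A_{[\rho V_i]}^2f_i\rangle\lesssim\rho^{-1}\|f_i\|_{H_i^{-1}}.
\]
As $\rho=\delta^C$, the proposition holds with $\sigma=1/(3C)$.
\end{proof}

\section{Fourier control of non-degenerate patterns}
\label{sec:Fourier}

We turn to Proposition~\ref{prop:control}. Non-degeneracy at a point passes to subpatterns, so after relabelling and substituting $x\mapsto x-\varphi_i(y)$ we may assume that $J=\{0,\dots,k\}$ and $i=0$. The next two propositions are only needed when $k\geq1$, which we assume in them. By a partition of unity, it suffices to work in a small ball $B$ centred at a given point $z_*=(x_*,y_*)$ with $y_*\in\Omega$.

Let $r=\lfloor k/2\rfloor$, let $\pi_j'$ be the Jacobian matrix of $\pi_j$, and put
\[
L_z(\xi_0,\dots,\xi_k)=\sum_{j=0}^k\pi_j'(z)^{\mathsf T}\xi_j.
\]
For $z$ near $z_*$, non-degeneracy says that $L_z$ is injective on the subspace where any $r$ given entries $\xi_j$ vanish. We first show that approximate solutions of $L_z\xi=0$ are close to gradients of polynomials.

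\begin{proposition}
\label{prop:rigid}
If $B$ is small enough, the following holds. Let $\xi_0,\dots,\xi_k:\R^n\to\R^n$ satisfy $|L_z((\xi_j(\pi_jz))_j)|\leq1$ on a set $Z\subset B$ with $|Z|\geq\delta$. Then there are real polynomials $g_j$ of degree $O(1)$ such that $|(\xi_j-\nabla g_j)(\pi_jz)|\leq\delta^{-O(1)}$ for all $j$ and all $z$ in a large subset of $Z$.
\end{proposition}

\begin{proof}
For each $j$ choose a set $S_j$ of $r$ indices other than $j$. Taking a left inverse, we find analytic matrices $T_{jl}$ near $z_*$ such that
\begin{equation}
\label{eq:solve}
\xi_j(\pi_jz)=\sum_{l\in S_j}T_{jl}(z)\xi_l(\pi_lz)+O(1)\qquad(z\in Z).
\end{equation}
Since $r+1\leq\lceil k/2\rceil+1$, there are analytic coordinates $z=z_j(x,u)$ near $z_*$ in which $\pi_j=x$ and the $\pi_l$, $l\in S_j$, depend only on $u$. By Cauchy--Schwarz there is $u_j$ such that the set of $z_j(x,u)\in Z$ with $z_j(x,u_j)\in Z$ has measure $\gtrsim|Z|^2$. On this set,~\eqref{eq:solve} at the point $z_j(x,u_j)$ gives $\xi_j(x)=\omega_j(x)+O(1)$, where
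\[
\omega_j(x)=\sum_{l\in S_j}T_{jl}(z_j(x,u_j))v_{jl}
\]
for some constant vectors $v_{jl}$. We do this for $j=0,\dots,k$ in turn, shrinking $Z$ each time.

The function $\calE(z)=L_z((\omega_j(\pi_jz))_j)$ is now $O(1)$ on a large set. It is analytic in $z$ and the $u_j$, and linear in $v=(v_{jl})$. Applying Proposition~\ref{prop:Remez} to $\calE/|v|$, we find that on a fixed neighbourhood of $z_*$, independent of $B$, each derivative of $\calE$ is at most $\delta^{-O(1)}$.

The first $n$ components of $\calE$ are $\calE_1(x,y)=\sum_j\omega_j(x+\varphi_j(y))$. Let $P_{\gamma,j}(\zeta)$ be the value at $y_*$ of $\partial_y^\gamma\exp(\zeta\cdot(\varphi_j(y)-\varphi_j(y_*)))$, a polynomial in $\zeta\in\C^n$. By the chain rule,
\[
\sum_jP_{\gamma,j}(\partial)\,\omega_j(x+\varphi_j(y_*))=\partial_y^\gamma\calE_1(x,y_*).
\]
Each $\varphi_j-\varphi_l$, $j\neq l$, is a submersion at $y_*$. So for $\zeta\neq0$ the polynomials $\zeta\cdot\varphi_j$ have non-constant differences, and their exponentials are linearly independent. Hence the matrix $(P_{\gamma,j}(\zeta))$ has rank $k+1$ for all $\zeta\neq0$. By the Nullstellensatz, the ideal generated by its maximal minors contains all monomials of some degree $s$. By Cramer's rule, each derivative of order $s$ of $\omega_j$ at $x+\varphi_j(y_*)$ is a fixed linear combination of derivatives of $\calE_1$ at $(x,y_*)$.

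If $B$ is small, it follows that $\omega_j$ differs on $\pi_j(B)$ by at most $\delta^{-O(1)}$ from a polynomial map of degree less than $s$, by which we replace it. The map $(\omega_j)\mapsto\calE$ is linear on the finite-dimensional space of such lists. After a further correction of size $\delta^{-O(1)}$ we may thus assume that $\calE=0$.

Viewing $\omega_j$ as a one-form, we have $\sum_j\pi_j^*\omega_j=0$, and hence $\sum_j\pi_j^*\mathrm d\omega_j=0$. Fix $j$ and split the other indices into two classes of size at most $\lceil k/2\rceil$. For $z\in B$ and $v_1,v_2\in\R^n$, non-degeneracy gives vectors $w_1,w_2$ such that $\pi_j'(z)w_t=v_t$ and $\pi_l'(z)w_t=0$ for $l$ in the $t$-th class. Evaluating on $(w_1,w_2)$ shows that $\mathrm d\omega_j(v_1,v_2)=0$ at $\pi_jz$. So $\omega_j$ is closed, and is the gradient of a polynomial.
\end{proof}

From now on $F$ is $1$-bounded, $\delta^{-1}$-Lipschitz and supported in $B$, and $\lambda\geq\delta^{-C}$ for a sufficiently large constant $C$.

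\begin{proposition}
\label{prop:replace}
Let $f_0,\dots,f_k$ be $1$-bounded and $\lambda/\delta$-Lipschitz, with $|\Lambda(f_0,\dots,f_k;F)|\geq\delta$. For any given $j$, the form remains large when $f_j$ is replaced by a suitable function $e(g)b$. Here $g$ is a polynomial of degree $O(1)$ with $\|g\|\leq\lambda\delta^{-O(1)}$, and $b$ is $1$-bounded, $\lambda^{0.8}$-Lipschitz and supported in a fixed ball.
\end{proposition}

\begin{proof}
Write the form as $\int f_jf_j^*$. The function $f_j^*$ is bounded, $O(\lambda/\delta)$-Lipschitz and supported in $\pi_j(B)$, and $\|f_j^*\|_2\gtrsim\delta$. We may therefore assume that $f_j$ is a constant multiple of $\overline{f_j^*}$. It remains to find $g$ and $b$ such that $\int f_je(-g)\overline b$ is large.

Let $\rho=\lambda^{-3/4}$, and let $\chi$ be a smooth probability density supported in the unit ball of $\R^{n+m}$. Replacing $z$ by $z+\rho w$ and linearizing, we see that the form equals
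\begin{equation}
\label{eq:local}
\int F(z)\int\prod_{l=0}^kf_l(\pi_lz+\rho\,\pi_l'(z)w)\,\chi(w)\dd w\dd z+O(\lambda^{-1/2}/\delta).
\end{equation}
Fix $R\geq1$ and a smooth $\psi:\R^n\to[0,1]$, supported in $(-R/2,R/2)^n$ and equal to $1$ at all the points $\pi_l'(z)w$. On this cube, expand
\[
\psi(v)f_l(x+\rho v)=\sum_{\xi\in R^{-1}\Z^n}c_l(x,\xi)e(\xi\cdot v).
\]
The Fej\'er means converge uniformly, and we have $\sum_\xi|c_l(x,\xi)|^2\leq1$ and $|\xi|\,|c_l(x,\xi)|\lesssim\rho\lambda/\delta$. The inner integral in~\eqref{eq:local} is
\[
\sum_{\xi_0,\dots,\xi_k}\wh\chi(-L_z\xi)\prod_lc_l(\pi_lz,\xi_l).
\]
When any $r$ of the $\xi_l$ are fixed, the sum of $|\wh\chi(-L_z\xi)|$ over the others is $O(1)$. H\"older's inequality over all sets of $r$ indices, as in~\cite[Section~9]{HLP}, therefore gives
\[
\sum_\xi|\wh\chi(-L_z\xi)|\prod_l|a_l(\xi_l)|\lesssim\prod_l\|a_l\|_{\ell^p},\qquad p=\frac{k+1}r\in(2,\infty].
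\]
This justifies the expansion. Since $p>2$, it also lets us discard all coefficients smaller than a suitable $\delta^{O(1)}$. At most $\delta^{-O(1)}$ coefficients remain for each $l$ and $x$. List them in a fixed order and pigeonhole. We obtain maps $\xi_l(x)$ such that, on a large set of $z\in B$, every $c_l(\pi_lz,\xi_l(\pi_lz))$ is large and $|L_z((\xi_l(\pi_lz))_l)|\leq\delta^{-O(1)}$.

Apply Proposition~\ref{prop:rigid} to a multiple of these maps. It gives a polynomial $g$ such that, on a large subset of $\pi_j(B)$, the coefficient $c_j(x,\xi_j(x))$ is large and $|\xi_j(x)-\rho\nabla g(x)|\leq\delta^{-O(1)}$. On that subset $|\nabla g|\leq\lambda\delta^{-O(1)}$, so $\|g\|\leq\lambda\delta^{-O(1)}$ by~\eqref{eq:sublevel}.

Put $f=f_je(-g)$. For $x$ in this subset, $v\mapsto f(x+\rho v)$ has a large integral against $\psi(v)e(g(x+\rho v)-\xi_j(x)\cdot v)$, and the latter function is $\delta^{-O(1)}$-Lipschitz. The integral thus remains large when $f$ is replaced by $f*\phi_{\lambda'}$, where $\lambda'=\lambda^{0.79}$. Integrating in $x$, we see that $\|f*\phi_{\lambda'}\|_2$ is large. We take $b=f*\phi_{\lambda'}*\phi_{\lambda'}$.
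\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:control}]
Suppose that the $f_j$ are $\lambda$-Lipschitz and that the form has modulus at least $\delta$. Apply Proposition~\ref{prop:replace} for $j=1,\dots,k$ in turn. Then $\iint f_0(x)e(G(x,y))b(x,y)\dd y\dd x$ is large, where
\[
G=\sum_{j\geq1}g_j\circ\pi_j,\qquad b=F\prod_{j\geq1}b_j\circ\pi_j.
\]
Let $M=\sup_B|\partial_{y_l}G|$. By~\eqref{eq:sublevel}, the region where $|\partial_{y_l}G|<tM$ is negligible for a suitable $t=\delta^{O(1)}$. On each line in the direction $y_l$, the rest of $B$ consists of $O(1)$ intervals on which $\partial_{y_l}G$ is monotone. Integration by parts bounds their contribution by $O(\lambda^{0.8}/(tM))$. Hence $|\nabla_yG|\leq\lambda^{0.8}\delta^{-O(1)}$ on $B$.

With $g_0=-G(\cdot,y_*)$, the same bound holds on $B$ for $\sum_{j\geq0}g_j\circ\pi_j$. By linear algebra there is a relation $(g_j')$ with $\|g_j-g_j'\|\leq\lambda^{0.8}\delta^{-O(1)}$, and $g_0'$ is affine by hypothesis. Our large form equals
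\[
\Lambda\big(f_0e(-g_0'),\ e(g_1-g_1')b_1,\ \dots,\ e(g_k-g_k')b_k;\ F\big).
\]
The last $k$ functions are $\lambda^{0.85}$-Lipschitz, so we may convolve the first with $\phi_{\lambda^{0.89}}$ at a cost of $O(\lambda^{-0.04})$. We have produced a large form in which all functions are $1$-bounded and $\lambda^{0.9}$-Lipschitz, and $\|\wh f_0\|_\infty$ has not increased.

Take $\delta=\lambda^{-2c}$ with $c$ small in terms of $\kappa$. We can then repeat this step $O_\kappa(1)$ times, until $f_0$ is $\lambda^{\kappa/4n}$-Lipschitz. Comparing $f_0$ with $f_0*\phi_{\lambda^{\kappa/2n}}$ gives
\[
\|f_0\|_\infty\lesssim\lambda^{\kappa/2}\|\wh f_0\|_\infty+\lambda^{-\kappa/4n}\lesssim\lambda^{-\kappa/4n}.
\]
Thus $\delta^{O_\kappa(1)}\lesssim\lambda^{-\kappa/4n}$, which is false for small $c$ and large $\lambda$. So each ball contributes less than $\lambda^{-2c}$, and we sum over the partition of unity.
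\end{proof}

\section{Absolutely continuous estimates}
\label{sec:abs}

We use the theorem of Bergelson and Leibman~\cite{BL} in its finitary form. Given $\tau>0$ and polynomial maps $p_1,\dots,p_k:\Z\to\Z^a$ vanishing at $0$, there is $N$ such that every subset of $[N]^a$ of density at least $\tau$ contains $v,v+p_1(u),\dots,v+p_k(u)$ for some $v$ and some $u\in[N]$.

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
For a small $c=c(M)>0$, the set $A=\{f\geq c\}$ has measure $\gtrsim_M1$. Embed it in a torus $\R^n/R\Z^n$, with $R$ so large that no new configurations with $y\in[0,1]^m$ appear. Its density is at least $2\tau$ for some $\tau\gtrsim_M1$. Let $G(y)$ be the density of $\{x:\pi_j(x,y)\in A\text{ for all }j\}$.

Let $\varphi_{j,l}$ be the homogeneous part of degree $l\leq d$ of $\varphi_j$, where $d$ is the largest degree. Let $(a_{j,l})$ be the standard basis of $\Z^{kd}$, and take $N$ as above for $p_j(u)=\sum_lu^la_{j,l}$. For $y\in[0,1/N]^m$, the homomorphism $\iota_y:a_{j,l}\mapsto\varphi_{j,l}(y)$ sends $p_j(u)$ to $\varphi_j(uy)$. For a set of $x$ of density at least $\tau$, the set $\{v\in[N]^{kd}:x+\iota_yv\in A\}$ has density at least $\tau$, and so contains a configuration. A union bound over $v$ and $u$ gives $\sum_{u\leq N}G(uy)\geq\tau N^{-kd}$. Integrating in $y$, we obtain $\int_{[0,1]^m}G\gtrsim_M1$.
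\end{proof}

\section{The transference argument}
\label{sec:transf}

\begin{proof}[Proof of Proposition~\ref{prop:transf}]
Inserting a fixed cutoff in $x$, we may assume that $F$ is supported in a fixed compact set. Note that $\lambda\geq e^{1/\eps}$ is as large as we wish.

\smallskip
\textit{Case (1).} We claim that for $1$-bounded $f_j$ and every $0\leq i\leq k$,
\begin{equation}
\label{eq:Sobolev}
|\Lambda(f_0,\dots,f_k;F)|\lesssim(\|F\|_\infty+\|\nabla F\|_\infty)\|f_i\|_{H^{-1}}^\sigma.
\end{equation}
The substitution $x\mapsto x-\varphi_1(y)$ exchanges the roles of the indices $0$ and $1$ and preserves the absence of linear relations, so we may assume that $i\geq1$. Let $d$ be the largest degree of the $\varphi_j$, and let $\Gamma(t)=(t,t^{d+1},\dots,t^{(d+1)^{m-1}})$. Distinct monomials of degree at most $d$ restrict on $\Gamma$ to distinct powers of $t$. Hence the curves $\varphi_j^y(t)=\varphi_j(y+\Gamma(t))-\varphi_j(y)$ satisfy~\eqref{eq:indep}, uniformly for bounded $y$.

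Replace $y$ by $y+\Gamma(t)$, average over $t\in[0,1]$, and integrate by parts in $t$ to remove $F$. It remains to bound
\[
\int_{|x|\lesssim1}\Big|\int_I\prod_{j=1}^kf_j(x+\varphi_j(y)+\varphi_j^y(t))\dd t\Big|\dd x
\]
for bounded $y$ and intervals $I\subset[0,1]$. For this we apply Proposition~\ref{prop:smoothing} to the functions $f_j(x_1+\dots+x_k+\varphi_j(y))$, multiplied by a smooth cutoff. This proves~\eqref{eq:Sobolev}. By telescoping and~\eqref{eq:moll}, the difference to be estimated is $O(\lambda^{\eta+(k+1)\eps-\sigma})$, which suffices for small $\eta$ and $\eps$.

\smallskip
\textit{Case (2).} Every non-empty $J$ contains an index $i$ satisfying the hypothesis of Proposition~\ref{prop:control}. Otherwise a generic linear combination of relations supported on $J$ would be curved. We can thus order the indices as $j_0,\dots,j_k$ so that the hypothesis holds for $j_l$ in $\{j_l,\dots,j_k\}$. Choose
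\[
1>\kappa_k>\dots>\kappa_0>\kappa_{-1}=\eta>\eps>0,
\]
each sufficiently small in terms of the previous ones.

Let $t\in\{\lambda,2\lambda\}$. In $\Lambda(\mu_t;F)$, replace the function of index $j_l$ by $\mu_{\lambda^{\kappa_l}}$, for $l=0,\dots,k$ in turn. Since $(n-\alpha)^{-1}\leq\log\lambda$, we have
\[
|\wh{\mu_t}(\xi)-\wh{\mu_{\lambda^{\kappa_l}}}(\xi)|\lesssim|\wh\mu(\xi)|\min(1,\lambda^{-\kappa_l}|\xi|)\lesssim(\log\lambda)^D\lambda^{-\kappa_l\min(1,\beta/2)}.
\]
Divide all the functions by a constant multiple of $\lambda^\eps$, so that they are $1$-bounded and $\lambda$-Lipschitz. At step $l$, absorb the functions already replaced into $F$, which becomes $O(\lambda^{\kappa_{l-1}})$-Lipschitz. By Proposition~\ref{prop:control}, the error at this step is $O(\lambda^{(k+1)\eps-c})$, with $c>0$ depending on $\kappa_l$ but not on the smaller parameters. The total error is at most $\frac12\lambda^{-\eta}$, and the final expression is the same for both values of $t$.
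\end{proof}

\section{Sets avoiding a pattern}
\label{sec:avoid}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Let $J$ be the set of $j$ for which $g_j$ is non-constant. Adjusting constants, we may assume that $g_j=0$ for $j\notin J$. Let $\vartheta\geq0$ be smooth and $1$-periodic, with mean $1$, and supported within distance $1/(4k+4)$ of $\Z$. Choose reals $a_j$ with $\sum_{j\in J}a_j=\frac12$. For any $N$ and $z$, the numbers $Ng_j(\pi_jz)+a_j$, $j\in J$, add up to $\frac12$, so they cannot all lie in $\Supp\vartheta$.

Enumerate all families $(B_j)_{j\in J}$ of open balls with rational centres and radii whose doubles are disjoint. Start with a smooth probability density $h_0$ supported in the unit ball. For the $l$-th family, choose smooth cutoffs $1_{B_j}\leq\chi_j\leq1_{2B_j}$ and put
\[
h_l=h_{l-1}\Big(1+\sum_{j\in J}\chi_j\big(\vartheta(N_lg_j+a_j)-1\big)\Big).
\]
Then $0\leq h_l\leq\|\vartheta\|_\infty h_{l-1}$, and there is no $z$ with $\pi_jz\in B_j\cap\Supp h_l$ for all $j\in J$.

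There is $r_l\in(0,1)$, independent of $N_l$, such that $\int_{B(x,r)}h_l\leq r^\alpha$ for $r\leq r_l$. Expanding $\vartheta$ in a Fourier series and using~\eqref{eq:vdC}, we see that $h_l-h_{l-1}\to0$ weakly in $L^2$ as $N_l\to\infty$. The indicator functions of balls form a precompact family in $L^2(B(0,1))$. So for large $N_l$, the integral of $h_l-h_{l-1}$ over every ball has modulus at most $2^{-l-1}r_l^\alpha$. By induction,
\[
\int_{B(x,r)}h_l\leq C_0r^\alpha\quad\text{for all $x$ and $r$},\qquad\tfrac12\leq\int h_l\leq\tfrac32,
\]
with $C_0$ depending only on $h_0$.

If $g$ is curved, then $\|pN_lg_j(x)-\xi\cdot x\|\gtrsim N_l+|\xi|$ for all $j\in J$ and all integers $p\neq0$. With $s=\max_j\deg g_j$ and $\beta<2/s$, the estimate~\eqref{eq:vdC} gives
\[
|\wh h_l(\xi)-\wh h_{l-1}(\xi)|\leq C_l(N_l+|\xi|)^{-1/s}\leq2^{-l}(1+|\xi|)^{-\beta/2}
\]
for large $N_l$, since $C_l$ does not depend on $N_l$.

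Let $\mu$ be a weak limit of the measures $h_l\dd x$, normalized to have mass $1$. It satisfies the required bounds with $D$ independent of $\alpha$, and its support lies in every $\Supp h_l$. Any configuration with distinct points satisfies $\pi_jz\in B_j$, $j\in J$, for one of our families. Hence $\Supp\mu$ avoids the pattern.
\end{proof}

\section{Hausdorff dimension alone}
\label{sec:dim}

We now prove Theorem~\ref{thm:Dimension}. After a translation, Frostman's lemma gives a probability measure $\mu$ on $E\cap[0,1)^n$ with $\mu(B(x,r))\leq C_\mu r^{n-\eps}$. We have no control on $C_\mu$, and implicit constants are independent of $\mu$ unless indicated. As in~\cite{KOS,BP}, we pass to anisotropic boxes on which $\mu$ is nearly uniform. Since the points of the pattern separate at different rates, we use a different box, with its own normalization, for each of them.

Let $\calD_{j,N}$ be the standard tiling of $\R^n$ by half-open boxes with sides $2^{-s_{j,1}N},\dots,2^{-s_{j,n}N}$. For $x\in Q\in\calD_{j,N}$ put $\varrho_{j,N}(x)=\mu(Q)/|Q|$. With $s=\max s_{j,l}$, we have
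\begin{equation}
\label{eq:density}
\varrho_{j,N}\lesssim C_\mu2^{s\eps N}.
\end{equation}
Good scales are selected by an entropy argument, in the spirit of~\cite{HoSh}.

\begin{proposition}
\label{prop:scales}
Let $0<\kappa<1$, and let $\eps$ be small in terms of $\kappa$. There are arbitrarily large $N$ for which the set
\[
G=\{x:0<\varrho_{j,N+t}(x)\leq2^{\kappa t}\varrho_{j,N}(x)\text{ for all }j\in[k]\text{ and all integers }t\geq0\}
\]
has $\mu(G)\geq1-\kappa^2$.
\end{proposition}

\begin{proof}
Fix $j$ and let $a_N=\log_2\varrho_{j,N}$, which is finite $\mu$-almost everywhere, with $a_0=0$. Let $M_N=\sup_{N'\geq N}(a_{N'}-\kappa N')$, and call $N$ good for $x$ if $M_N=a_N-\kappa N$. If $N$ is good then $M_N-M_{N+1}\leq\kappa+a_N-a_{N+1}$, and otherwise $M_N=M_{N+1}$. By~\eqref{eq:density},
\[
\kappa\,\#\{N<L\text{ good}\}+\sum_{N<L}(a_N-a_{N+1})_+\geq M_0-M_L\geq(\kappa-s\eps)L-O_\mu(1).
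\]
The bound $\log t\leq t-1$ and Pinsker's inequality give
\[
\int(a_N-a_{N+1})_+\dd\mu\lesssim\|\varrho_{j,N}-\varrho_{j,N+1}\|_1\lesssim\Big(\int(a_{N+1}-a_N)\dd\mu\Big)^{1/2}.
\]
By Cauchy--Schwarz and~\eqref{eq:density}, the sum of these terms over $N<L$ is $O(\sqrt\eps L)$ for large $L$. So the average over $N<L$ of $\mu\{x:N\text{ is not good}\}$ is $O(\sqrt\eps/\kappa)$. We sum over $j$ and choose $N\in[L/2,L)$ by averaging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dimension}]
Take $N$ and $G$ as above, and let $\mu'=\mu|_G$. For $Q\in\calD_{j,N}$, let $S_Q$ be the natural affine map of $Q$ onto $[0,1)^n$. Let $\nu_Q$ be the image of $\mu'|_Q/\mu(Q)$ under $S_Q$, or $0$ if $\mu(Q)=0$. By the definition of $G$,
\begin{equation}
\label{eq:nuQ}
\nu_Q(R)\leq2^{\kappa t}|R|\qquad(R\in\calD_{j,t},\ t\geq0).
\end{equation}
In particular $\nu_Q(B(x,r))\lesssim r^{n-\kappa}$. Let $Q_j(x)$ be the box of $\calD_{j,N}$ containing $x$, and let $u_j(x)=S_{Q_j(x)}x$. Define $\psi_j$ by
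\[
\varphi_j(2^{-N}y)=T_j\psi_j(y),\qquad T_j=\operatorname{diag}(2^{-s_{j,1}N},\dots,2^{-s_{j,n}N}).
\]
As $N\to\infty$, the coordinates of the $\psi_j$ converge to non-zero monomials of distinct degrees. For large $N$ they thus satisfy~\eqref{eq:indep} with a fixed $M$. Fix a dyadic number $a\leq1/(16kn)$, and a closed interval $I\subset(0,1]$, independent of $N$, on which all $|\psi_j|\leq a/2$. Put
\[
\calI(\lambda)=\int\!\!\int_I\prod_{j=1}^k(\nu_{Q_j(x)}*\phi_\lambda)(u_j(x)+\psi_j(y))\dd y\dd\mu'(x).
\]
If $\calI(\lambda)>0$, there are $x\in E$ and $y\in I$ such that every $x+\varphi_j(2^{-N}y)$ is within $1/\lambda$ of $E$. By compactness, it suffices to show that $\calI(\lambda)>0$ for arbitrarily large $\lambda$.

\smallskip
\textit{The main term.}
Let $\lambda_0\geq2/a$ be a power of $2$, and let $\kappa$ be small in terms of $\lambda_0$. By~\eqref{eq:nuQ}, the set of $x$ for which some $u_j(x)$ lies outside $[a,1-a)^n$ has $\mu'$-measure at most $\frac14$. For each $j$, the boxes with $\|\nu_Q\|<1-\kappa$ have total $\mu$-measure at most $\kappa$. For all other boxes,~\eqref{eq:nuQ} forces $\nu_Q$ to approach Lebesgue measure on the unit cube weakly as $\kappa\to0$, uniformly in $Q$. So $\nu_Q*\phi_{\lambda_0}\geq\frac12$ on $[a/2,1-a/2]^n$ for these boxes, and
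\begin{equation}
\label{eq:main}
\calI(\lambda_0)\geq2^{-k-1}|I|.
\end{equation}

\smallskip
\textit{The error terms.}
We claim that if $\kappa$ and $\eps$ are small and $N$ is large, then
\begin{equation}
\label{eq:error}
|\calI(2\lambda)-\calI(\lambda)|\lesssim\lambda^{-\sigma/2}\qquad(\lambda=2^t,\ t\geq1),
\end{equation}
with a constant depending only on the pattern. Together with~\eqref{eq:main} this proves the theorem, upon choosing $\lambda_0,\kappa,\eps,N$ in this order.

By telescoping and~\eqref{eq:moll}, the difference in~\eqref{eq:error} is bounded by $O(\lambda^{k\kappa})$ times a sum of $k$ integrals $\int|\Psi|\dd\mu'$, where
\[
\Psi(x)=\int_I\prod_{j=1}^kg_{Q_j(x)}(u_j(x)+\psi_j(y))\dd y.
\]
The functions $g_Q$ are $1$-bounded, $\lambda$-Lipschitz and supported in $[-1,2]^n$, and for one index $i$ we have $\|g_Q\|_{H^{-1}}\leq1/\lambda$ for all $Q\in\calD_{i,N}$. Let $R_j(x)$ be the box of $\calD_{j,N+2t}$ containing $x$. The set $S_{Q_j}(R_j)$ has diameter $O(\lambda^{-2})$, so moving each $u_j$ within it changes $\Psi$ by $O(1/\lambda)$.

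Suppose first that $2st\leq N$. The hypothesis on the orders gives a chain
\[
Q_1\supset R_1\supset Q_2\supset R_2\supset\dots\supset Q_k\supset R_k.
\]
We compare it with a random chain. Choose $Q_1\in\calD_{1,N}$ with probability $\mu(Q_1)$. For each $j<k$ and each $R\in\calD_{j,N+2t}$, choose a box $Q(R)\in\calD_{j+1,N}$ inside $R$ with probability $\mu(Q(R))/\mu(R)$, or arbitrarily if $\mu(R)=0$. Choose $u\in[0,1)^{kn}$ uniformly. All choices are independent. Let $R_j$ be the box containing $S_{Q_j}^{-1}u_j$, and let $Q_{j+1}=Q(R_j)$. A chain whose last box meets $G$ occurs with probability
\[
\mu(R_k)\prod_{j=1}^k\frac{|R_j|\,\mu(Q_j)}{|Q_j|\,\mu(R_j)}\geq\lambda^{-2k\kappa}\mu(R_k).
\]
Consequently
\[
\int|\Psi|\dd\mu'\lesssim\lambda^{2k\kappa}\Big(\lambda^{-1}+\E\int_{[0,1)^{kn}}\Big|\int_I\prod_jg_{Q_j}(u_j+\psi_j(y))\dd y\Big|\dd u\Big),
\]
where the expectation is over $Q_1$ and the $Q(R)$. Once these are fixed, $Q_j$ depends only on $u_1,\dots,u_{j-1}$. Proposition~\ref{prop:smoothing} therefore applies to $f_j(u)=g_{Q_j}(u_j)\prod_{l\neq j}1_{[0,1)^n}(u_l)$, and $\|f_i\|_{H_i^{-1}}\leq1/\lambda$. We obtain $\int|\Psi|\dd\mu'\lesssim\lambda^{2k\kappa-\sigma}$.

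Suppose now that $2st>N$. We may assume that $C_\mu\leq2^{\eps N}$, so that $\varrho_{k,N+2t}\lesssim\lambda^{O(\eps)}$ by~\eqref{eq:density}. Since $R_k\subset R_j$ for all $j$,
\[
\int|\Psi|\dd\mu'\lesssim\lambda^{O(\eps)}\Big(\lambda^{-1}+\int_{[0,1)^n}|\Psi|\dd x\Big).
\]
Split each $\calD_{j,N}$ into $10^n$ classes according to position modulo $10$. For a choice of one class for each $j$, let $G_j=\sum_Qg_Q\circ S_Q$, summed over the chosen class; the summands have disjoint supports. Then $|\Psi(x)|$ is at most the sum over all choices of
\[
\Big|\int_I\prod_jG_j(x+T_j\psi_j(y))\dd y\Big|.
\]
Replace $x$ by $x+\sum_lT_lu_l$ and average over $u\in[0,1)^{kn}$. For each $x$, apply Proposition~\ref{prop:smoothing} to $f_j(u)=\chi(u)G_j(x+\sum_lT_lu_l)$, where $\chi$ is a fixed smooth cutoff equal to $1$ on $[-1,2]^{kn}$. As a function of $u_i$, the function $f_i$ is $\chi$ times a sum of $O(1)$ translates of functions $g_Q$ with $Q\in\calD_{i,N}$. Hence $\|f_i\|_{H_i^{-1}}\lesssim1/\lambda$, and $\int|\Psi|\dd\mu'\lesssim\lambda^{O(\eps)-\sigma}$. In both cases~\eqref{eq:error} follows.
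\end{proof}

We end this section with the example announced in the introduction. Let $A\subset\{0,\dots,M-1\}$ contain no three-term progression, let $B=4M$, and let
\[
E=\Big\{\sum_{l\geq2}4a_lB^{-l}:a_l\in A\Big\}.
\]
By Behrend's construction~\cite{Behrend}, $\dimH E=\log|A|/\log B$ can be arbitrarily close to $1$. Suppose that $x_0,x_1,x_2\in E$ are not all equal, and let $l$ be the first position at which their digits are not all equal. Then $|x_0-2x_1+x_2|\geq2B^{-l}$, while $(x_1-x_0)^2\leq B^{2-2l}\leq B^{-l}$. Hence $E$ avoids $(x,x+y,x+2y+y^2)$, although this pattern has no linear relation.

\section{Revisiting the case of one polynomial term}
\label{sec:one}

The next proposition shows that Theorem~\ref{thm:Fourier} contains Theorem~\ref{thm:HLP}. With Theorem~\ref{thm:NoFourier}, it also identifies the cases of Theorem~\ref{thm:HLP} in which Fourier decay is superfluous.

\begin{proposition}
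Under the hypotheses of Theorem~\ref{thm:HLP}, the pattern~\eqref{eq:HLP} is non-degenerate and has no curved relation. It has no linear relation if and only if $m=kn-1$ and the rows of $A_1,\dots,A_k$, other than the last row of $A_k$, are linearly independent.
\end{proposition}

\begin{proof}
The Jacobians at $y$ are obtained from the $A_j$ by adding $\nabla Q(y)$ to the last row of $A_k$. Joint surjectivity of any $k$ of the maps holds for a non-empty Zariski open set of such additions, and the range of $\nabla Q$ has interior points. Since $\lceil k/2\rceil+1\leq k$, the pattern is non-degenerate.

Suppose that some relation has an entry of degree at least $2$. Differentiating in $x$, we may assume that $g_j(x)=x\cdot B_jx+\ell_j\cdot x+c_j$, with symmetric matrices $B_j$ not all zero. One more differentiation shows that $\sum_jB_j(x+\varphi_j(y))$ is constant. As $Q$ is not linear, we deduce that
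\[
\sum_jB_j=0,\qquad B_ke_n=0,\qquad\sum_jB_jA_j=0.
\]
Let $S=\sum_jA_j^{\mathsf T}B_jA_j$. Setting $x=0$ in the relation shows that $y\cdot Sy+(\ell_k\cdot e_n)Q(y)$ is affine. Since $m>(k-1)n$, there is $u\neq0$ with $A_ju=0$ for $j<k$. Then $B_kA_ku=0$, so $Su=0$. The Hessian of $Q$ at $0$ is invertible, and therefore $\ell_k\cdot e_n=0$ and $S=0$. It follows that
\[
\sum_j(x+A_jy)\cdot B_j(x'+A_jy')=0
\]
identically. Splitting the indices as at the end of the proof of Proposition~\ref{prop:rigid}, we find that every $B_j$ vanishes, a contradiction.

Finally, all coordinates of the $\varphi_j$ are linear except the last one. They are thus independent exactly when the $kn-1$ linear ones are, and this forces $m=kn-1$.
\end{proof}

\appendix

\section{A Remez inequality for analytic families}

The following fact is standard, and we prove it in the form used in Section~\ref{sec:Fourier}.

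\begin{proposition}
\label{prop:Remez}
Let $\calE(z,p)$ be real analytic near $\{0\}\times K$, where $K$ is a compact subset of a Euclidean space. There are a ball $B'$ centred at $0$ and a constant $s$ such that, for all $p\in K$, all $N$ and all $Z\subset B'$ of positive measure,
\[
\|\calE(\cdot,p)\|_{C^N(B')}\lesssim_N|Z|^{-s}\sup_Z|\calE(\cdot,p)|.
\]
\end{proposition}

\begin{proof}
We may assume that $\calE=\sum_\gamma\calE_\gamma(p)z^\gamma$ is scalar. Fix $p_0\in K$. The ring of analytic germs at $p_0$ is Noetherian, so the ideal generated by all the $\calE_\gamma$ is generated by those with $|\gamma|\leq s$, for some $s\geq1$. Ideals of the local ring of germs at $(0,p_0)$ are closed in the adic topology, by Krull's theorem. Hence $\calE=\sum_{|\gamma|\leq s}\calE_\gamma(p)G_\gamma(z,p)$ near $(0,p_0)$, with $G_\gamma$ analytic. By compactness of $K$, there are a single $s$ and a ball $B''$ such that
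\[
\|\calE(\cdot,p)\|_{C^N(B'')}\lesssim_NM(p),\qquad M(p)=\max_{|\gamma|\leq s}|\calE_\gamma(p)|.
\]
For each $p$ there are a unit vector $v$ and an order $l\leq s$ with $|\partial_v^l\calE(0,p)|\gtrsim M(p)$. By the bound with $N=s+1$, this persists on a smaller ball $B'$ independent of $p$. The one-dimensional sublevel set estimate on lines parallel to $v$ now gives $|\{z\in B':|\calE(z,p)|<tM(p)\}|\lesssim t^{1/s}$. Thus $M(p)\lesssim|Z|^{-s}\sup_Z|\calE(\cdot,p)|$.
\end{proof}

\end{document}
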